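\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{Rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\var}{\varepsilon}
\newcommand{\ddj}{\dot\Delta_j}
\DeclareMathOperator{\Div}{div}

\title[A short proof of the Jin-Xin relaxation limit]{A short proof of the diffusive relaxation limit for the multi-dimensional Jin-Xin system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Jin-Xin approximation, relaxation limit, global existence, Besov spaces}

\begin{document}

\begin{abstract}
Crin-Barat and Shou showed that the diffusively scaled Jin-Xin system in dimension $d\geq2$ is globally well-posed for small data in homogeneous Besov spaces, uniformly in the relaxation parameter $\var$, and that its solutions approach those of a viscous conservation law at the rate $\var$. We give a short, self-contained proof of these results, with all of their estimates. It rests on one linear inequality, valid at every frequency and for every $\var\geq0$, which we apply to the solution, to its time derivative and to the error.
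\end{abstract}

\maketitle

\section{Introduction}

Many models of gas dynamics and kinetic theory couple a conservation law to a flux that relaxes quickly to equilibrium. A semilinear prototype is the Jin-Xin system, which in the diffusive scaling reads
\begin{equation}\label{JX}
\left\{
\begin{aligned}
&\partial_t u+\Div v=0,\\
&\var^2\partial_t v+A\nabla u=-\big(v-f(u)\big).
\end{aligned}
\right.
\end{equation}
Here $t>0$, $x\in\R^d$, and $\var>0$ is the relaxation parameter. The unknowns are $u\in\R^n$ and $v=(v_1,\dots,v_d)\in(\R^n)^d$, and we write $\Div v=\sum_i\partial_{x_i}v_i$ and $A\nabla u=(a_i\partial_{x_i}u)_{1\leq i\leq d}$. We work near a constant state $(\bar u,\bar v)$ and assume throughout that $f:\R^n\to(\R^n)^d$ is smooth and
\begin{equation}\label{hyp}
a_1,\dots,a_d>0,\qquad f(\bar u)=\bar v,\qquad f'(\bar u)=0.
\end{equation}
Setting $\var=0$ in \eqref{JX} gives the viscous conservation law
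\begin{equation}\label{VCL}
\partial_t u^*+\Div f(u^*)=\Div(A\nabla u^*),
\end{equation}
together with the relation
\begin{equation}\label{Darcy}
v^*=-A\nabla u^*+f(u^*).
\end{equation}

The mathematical theory of relaxation goes back to Liu \cite{Liu}, and the model is due to Jin and Xin \cite{JX}. In one dimension, Natalini \cite{Natalini} treated the limit in the hyperbolic scaling, Jin and Liu \cite{JL} treated the diffusive limit near traveling waves, and Bianchini \cite{Bianchini} obtained uniform decay and convergence estimates from the Green function.

For $d\geq2$, Crin-Barat and Shou \cite{CS} proved uniform global existence and convergence at the rate $\var$. Crin-Barat, Shou and Zhang \cite{CSZ} later developed an $L^p$ theory with decay rates. Both papers follow the method of Crin-Barat and Danchin \cite{CD} and cut the frequency space at $|\xi|\sim1/\var$. Below the cut they change unknowns and absorb the linear coupling terms by tuning the threshold. Above it they build a Lyapunov functional. The two regimes are then joined by composition estimates adapted to the threshold.

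Our purpose is to prove the main results of \cite{CS}, namely Theorems 2.1--2.3 there, by a shorter argument. We measure the frequency $2^j$ by the single weight
\begin{equation}\label{mu}
\mu_j:=\frac{2^j}{1+\var2^j},
\end{equation}
and prove one estimate for the linearized system (Lemma \ref{key}). It comes from the sum of two energy identities and is used three times.
\begin{itemize}
\item Applied to the solution, it turns global existence into a contraction argument for the flux $f(u)$. The value $\var=0$ is allowed, so \eqref{VCL} is solved at the same time.
\item Applied to the time derivative of the solution, it controls the damped mode $Z:=A\nabla u+v-f(u)$, because $Z=-\var^2\partial_tv$.
\item Applied with $\var=0$ to $(u-u^*,v-v^*)$, it gives the convergence rate.
\end{itemize}
No equation for $Z$, tuning of a threshold, approximation scheme or continuation argument is needed. The nonlinear estimates reduce to the classical product and composition laws, whose short proofs we include.

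Several ingredients are borrowed. Our functional is a localized variant of the damped wave energy built on $u+\var^2\partial_tu$, used for the hyperbolic Navier-Stokes equations by Brenier, Natalini and Puel \cite{BNP}, Paicu and Raugel \cite{PR} and Hachicha \cite{Hachicha}. Lyapunov functionals covering all frequencies at once appear in Beauchard and Zuazua \cite{BZ}; see also \cite{Danchin22}. Besov norms with parameter-dependent weights were used by Danchin \cite{Danchin00}. The idea of deducing the rate from a bound on $Z$ is that of \cite{CD,CS}, and the factor $\var^2$ on the low frequencies of $v$ in Lemma \ref{key} already occurs in \cite{CSZ}. What we add is the way these are combined, which removes the separate low- and high-frequency analyses. We do not treat the one-dimensional variant in \cite[Section 5]{CS} or the extensions in \cite{CSZ}.

Section \ref{sec2} fixes the notation and states the results. Section \ref{sec3} proves uniform well-posedness, and Section \ref{sec4} deals with the limit. The Appendix contains the two classical facts on Besov spaces that we need.

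\section{Main results}\label{sec2}

\subsection{Littlewood-Paley notations}

Let $\ddj$, $j\in\mathbb Z$, be the homogeneous dyadic blocks of \cite[Chapter 2]{BCD}, which localize in the annuli $\mathcal A_j=\{\frac34 2^j\leq|\xi|\leq\frac83 2^j\}$. As there, distributions are taken in $\mathcal S_h'$, so that $g=\sum_j\ddj g$. Positive weights $\omega_j$ define a space $X$ and its Chemin-Lerner norms by
\[
\|g\|_X=\sum_j\omega_j\|\ddj g\|_{L^2},\qquad
\|g\|_{\tL^p_T(X)}=\sum_j\omega_j\|\ddj g\|_{L^p(0,T;L^2)}.
\]
We drop $T$ when $T=\infty$. By Minkowski's inequality, $\|g\|_{L^p_T(X)}\leq\|g\|_{\tL^p_T(X)}$, with equality for $p=1$. Intersections carry the sum of the norms, and $\mathcal C_b(\R_+;X):=\mathcal C(\R_+;X)\cap\tL^\infty(X)$. If $g\in\tL^\infty(X)$ and each $\ddj g$ is continuous in time, then $g\in\mathcal C_b(\R_+;X)$, by uniform convergence.

Throughout, $d\geq2$ and $s:=d/2$. We use two families of weights:
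\[
B^\sigma=\dot B^\sigma_{2,1}:\quad\omega_j=2^{j\sigma},\qquad\qquad
E^\sigma:\quad\omega_j=(1+\mu_j)2^{j\sigma}.
\]
The notation $\|\mu g\|_X$ means that $\omega_j$ is replaced by $\mu_j\omega_j$. Recall that $B^\sigma$ is complete for $\sigma\leq s$, and that Bernstein's inequality gives $B^s\hookrightarrow L^\infty$ and $B^{s-1}\hookrightarrow L^d$.

For $0\leq\var\leq1$, with the convention $1/0=\infty$, definition \eqref{mu} gives
\begin{equation}\label{weights}
\tfrac12\min\{1+2^j,1/\var\}\leq1+\mu_j\leq\min\{1+2^j,2/\var\},\qquad 2^j=\mu_j+\var2^j\mu_j.
\end{equation}
Hence the following inequalities hold, as do their Chemin-Lerner versions:
\begin{equation}\label{compare}
\|g\|_{B^\sigma}\leq\|g\|_{E^\sigma}\leq\|g\|_{B^\sigma\cap B^{\sigma+1}}\leq\|g\|_{E^\sigma}+\var\|g\|_{E^{\sigma+1}},
\qquad \var\|g\|_{E^\sigma}\leq2\|g\|_{B^\sigma}.
\end{equation}

To state the results in the form of \cite{CS}, fix any integer $k_0$ and set $J_\var=-[\log_2\var]-k_0$. The superscripts $\ell$ and $h$ restrict the sum defining a norm to $j\leq J_\var$ and to $j\geq J_\var-1$, respectively. The constants in $\lesssim$ and $\sim$ never depend on $\var$, $j$, time or the data.

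\subsection{Main results}

We begin with existence, uniformly in $\var$.

\begin{Thm}\label{Thm1}
Let $d\geq2$, $n\geq1$, and assume \eqref{hyp}. There are $\eta_0,C>0$ such that, if $\var\in(0,1)$ and
\[
\cX_0:=\|u_0-\bar u\|_{B^{s-1}\cap B^s}+\var\|v_0-\bar v\|_{B^{s-1}\cap B^s}\leq\eta_0,
\]
then \eqref{JX} has a global solution with data $(u_0,v_0)$ and $(u-\bar u,v-\bar v)\in\mathcal C_b(\R_+;B^{s-1}\cap B^s)$. For every $T>0$, it is the only solution with $(u-\bar u,v-\bar v)\in L^\infty_T(B^s)$. With $Z=A\nabla u+v-f(u)$, it satisfies
\begin{equation}\label{main1}
\begin{aligned}
&\|u-\bar u\|_{\tL^\infty(B^{s-1}\cap B^s)}+\var\|v-\bar v\|_{\tL^\infty(B^{s-1}\cap B^s)}\\
&\quad+\|u-\bar u\|^\ell_{L^1(B^{s+1}\cap B^{s+2})}+\frac1{\var^2}\|u-\bar u\|^h_{L^1(B^s)}\\
&\quad+\|v-\bar v\|^\ell_{L^1(B^{s}\cap B^{s+1})}+\frac1{\var}\|v-\bar v\|^h_{L^1(B^s)}\\
&\quad+\frac1\var\|Z\|^\ell_{L^1(B^{s-1}\cap B^s)}+\frac1{\var^2}\|Z\|^h_{L^1(B^{s-1})}\leq C\cX_0.
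\end{aligned}
\end{equation}
\end{Thm}

The corresponding statement for the limit equation is the following.

\begin{Thm}\label{Thm2}
Let $d\geq2$, $n\geq1$, and assume \eqref{hyp}. There are $\eta_1,C>0$ such that, if $\cX_0^*:=\|u_0^*-\bar u\|_{B^{s-1}\cap B^s}\leq\eta_1$, then \eqref{VCL} has a global solution with datum $u_0^*$ and $u^*-\bar u\in\mathcal C_b(\R_+;B^{s-1}\cap B^s)$. For every $T>0$, it is the only solution with $u^*-\bar u\in L^\infty_T(B^s)$. With $v^*$ given by \eqref{Darcy}, it satisfies
\begin{equation}\label{main2}
\|u^*-\bar u\|_{\tL^\infty(B^{s-1}\cap B^s)}+\|u^*-\bar u\|_{L^1(B^{s+1}\cap B^{s+2})}+\|v^*-\bar v\|_{L^1(B^s\cap B^{s+1})}\leq C\cX_0^*.
\end{equation}
\end{Thm}

The last theorem compares the two solutions.

\begin{Thm}\label{Thm3}
Let $(u,v)$ and $(u^*,v^*)$ be given by Theorems \ref{Thm1} and \ref{Thm2}, with $\eta_0$ and $\eta_1$ small enough, independently of $\var$. Then
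\begin{equation}\label{main3}
\begin{aligned}
&\|u-u^*\|_{\tL^\infty(B^{s-2}\cap B^{s-1})}+\|u-u^*\|_{L^1(B^s)\cap\tL^2(B^s)}+\|v-v^*\|_{L^1(B^{s-1})}\\
&\qquad\lesssim\|u_0-u_0^*\|_{B^{s-2}\cap B^{s-1}}+\var(\cX_0+\cX_0^*).
\end{aligned}
\end{equation}
In particular, if $\|u_0-u_0^*\|_{B^{s-2}\cap B^{s-1}}\leq\var$, the left-hand side is at most $C\var$. In that case, as $\var\to0$, we have $u-u^*\to0$ in $L^\infty(B^{s-2}\cap B^{s-1})\cap L^p(B^s)$ for $1\leq p\leq2$, and $v-v^*\to0$ in $L^1(B^{s-1})$.
\end{Thm}

\begin{Rmk}
In \cite{CS} the integer $k_0$ is taken large. Here it is arbitrary, and serves only to rewrite our estimate \eqref{weighted} in the form \eqref{main1}.
\end{Rmk}

\subsection{Reformulation and spectral analysis of \eqref{JX}}

Set
\[
m:=u-\bar u,\qquad w:=v-\bar v,\qquad F(m):=f(\bar u+m)-f(\bar u),
\]
so that $F(0)=0$ and $F'(0)=0$. Then \eqref{JX} is the system
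\begin{equation}\label{L}
\left\{
\begin{aligned}
&\partial_tm+\Div w=0,\\
&\var^2\partial_tw+A\nabla m+w=g,
\end{aligned}
\right.
\qquad (m,\var w)|_{t=0}=(m_0,\var w_0),
\end{equation}
with source $g=F(m)$. We allow $\var=0$. In that case no datum is prescribed for $w$, all terms with a factor $\var$ are omitted, and \eqref{L} with $g=F(m)$ is exactly \eqref{VCL}--\eqref{Darcy}.

For $\var>0$ and $g=0$, the eigenvalues of \eqref{L} at frequency $\xi$ are $-\var^{-2}$ and the roots $\lambda$ of $\var^2\lambda^2+\lambda+\sum_ia_i\xi_i^2=0$. The slowest decay rate is thus comparable to $\min\{|\xi|^2,\var^{-2}\}$, which is of size $\mu_j^2$ on $\mathcal A_j$. This explains the choice \eqref{mu}; the proofs do not use it.

\section{Proof of Theorem \ref{Thm1}}\label{sec3}

\subsection{Global a-priori estimates}

Let $\cX_0=\|m_0\|_{B^{s-1}\cap B^s}+\var\|w_0\|_{B^{s-1}\cap B^s}$ as above, and define
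\[
\cX(m,w):=\|m\|_{\tL^\infty(B^{s-1}\cap B^s)}+\|m\|_{\tL^2(E^s)}+\|\mu m\|_{L^1(E^s)}+\var^2\|w\|_{\tL^\infty(E^s)}+\|w\|_{L^1(E^s)}.
\]

\begin{Prop}\label{linear}
Let $\var\in[0,1]$, $\cX_0<\infty$ and $g\in L^1(E^s)$. Then the linear problem \eqref{L} has a solution with $m\in\mathcal C_b(\R_+;B^{s-1}\cap B^s)$ and
\begin{equation}\label{lin1}
\cX(m,w)\lesssim\cX_0+\|g\|_{L^1(E^s)}.
\end{equation}
Moreover, any solution of \eqref{L} on $(0,T)$ with zero data and with blocks $\ddj(m,w)\in L^1_T(L^2)$ satisfies
\begin{equation}\label{lin2}
\|m\|_{L^2_T(B^s)}\lesssim\|g\|_{L^1_T(B^s)}.
\end{equation}
\end{Prop}

We first prove an estimate for one block, then sum it, and then estimate $F(m)$.

\subsubsection{Linear analysis}

Derivatives are bounded operators on the space of $L^2$ functions with spectrum in $\mathcal A_j$. On that space \eqref{L} is therefore a linear ordinary differential equation, for $(m,w)$ if $\var>0$ and for $m$ if $\var=0$. It has exactly one solution, and $(m,\var w)$ is locally absolutely continuous in time.

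\begin{Lemma}\label{key}
Let $\var\geq0$ and $0<T\leq\infty$. If $m_0,w_0\in L^2$ and $g\in L^1_T(L^2)$ have spectrum in $\mathcal A_j$, then the solution of \eqref{L} satisfies
\begin{equation}\label{block}
\begin{aligned}
&\|m\|_{L^\infty_T(L^2)}+\mu_j\|m\|_{L^2_T(L^2)}+\mu_j^2\|m\|_{L^1_T(L^2)}+\var^2\mu_j\|w\|_{L^\infty_T(L^2)}+\mu_j\|w\|_{L^1_T(L^2)}\\
&\qquad\lesssim N:=\|m_0\|_{L^2}+\var^2\mu_j\|w_0\|_{L^2}+\mu_j\|g\|_{L^1_T(L^2)}.
\end{aligned}
\end{equation}
\end{Lemma}

\begin{proof}
Write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and product of $L^2$. For fluxes we use the equivalent product $\langle w,\tilde w\rangle_A=\sum_ia_i^{-1}\langle w_i,\tilde w_i\rangle$, for which $\langle A\nabla m,w\rangle_A=-\langle m,\Div w\rangle$. Testing the second equation of \eqref{L} with $w$ gives
\begin{equation}\label{id1}
\frac12\frac d{dt}\big(\|m\|^2+\var^2\|w\|_A^2\big)+\|w\|_A^2=\langle g,w\rangle_A.
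\end{equation}
The function $y:=m-\var^2\Div w=m+\var^2\partial_tm$ solves $\partial_ty=\Div(A\nabla m-g)$. Testing this equation with $y$ gives
\begin{equation}\label{id2}
\frac12\frac d{dt}\big(\|y\|^2+\var^2\|A\nabla m\|_A^2\big)+\|A\nabla m\|_A^2=-\langle\Div g,y\rangle.
\end{equation}
We add \eqref{id2} and $\var^22^{2j}$ times \eqref{id1}. With
\[
\cL^2:=\|y\|^2+\var^2\|A\nabla m\|_A^2+\var^22^{2j}\big(\|m\|^2+\var^2\|w\|_A^2\big),
\]
the result is
\begin{equation}\label{id3}
\frac12\frac d{dt}\cL^2+\|A\nabla m\|_A^2+\var^22^{2j}\|w\|_A^2=-\langle\Div g,y\rangle+\var^22^{2j}\langle g,w\rangle_A\lesssim2^j\|g\|\,\cL.
\end{equation}
Since $\|y-m\|\lesssim\var^22^j\|w\|$ and $\|A\nabla m\|_A\sim2^j\|m\|$, we have
\[
\cL\sim(1+\var2^j)\,e,\qquad\text{where}\quad e:=\|m\|+\var^2\mu_j\|w\|.
\]
As $\var\mu_j\leq1$, the dissipation in \eqref{id3} satisfies
\[
\|A\nabla m\|_A^2+\var^22^{2j}\|w\|_A^2\gtrsim2^{2j}e^2\sim\mu_j^2\cL^2.
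\]
Hence $\cL'+c\mu_j^2\cL\leq C2^j\|g\|$ almost everywhere. Integrating and dividing by $1+\var2^j$ yields
\[
\|e\|_{L^\infty(0,T)}+\mu_j^2\|e\|_{L^1(0,T)}\lesssim N.
\]
This bounds the first, third and fourth terms of \eqref{block}. The second follows by H\"older's inequality in time.

Only $\mu_j\|w\|_{L^1_T(L^2)}$ remains. If $\var2^j\geq1$, then $\var\mu_j\geq1/2$, so $\mu_j\|w\|\leq4\mu_j^2e$ and we are done. Otherwise $2^j\leq2\mu_j$, and Duhamel's formula for $\var^2\partial_tw+w=g-A\nabla m$ gives
\[
\mu_j\|w\|_{L^1_T(L^2)}\lesssim\var^2\mu_j\|w_0\|+\mu_j\|g\|_{L^1_T(L^2)}+\mu_j^2\|m\|_{L^1_T(L^2)}\lesssim N.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{linear}]
Solve \eqref{L} with data and source $\ddj(m_0,w_0,g)$, multiply \eqref{block} by $(1+\mu_j)\mu_j^{-1}2^{js}$, and sum over $j$. Since
\begin{equation}\label{ratio}
(1+\mu_j)\mu_j^{-1}=1+\var+2^{-j}\sim1+2^{-j}\qquad\text{and}\qquad\var(1+\mu_j)\leq2,
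\end{equation}
the series of these solutions converges in the norm $\cX$. Its sum solves \eqref{L} and satisfies \eqref{lin1}, and $m$ is continuous because its blocks are. For \eqref{lin2}, apply \eqref{block} to $\ddj(m,w)$, multiply by $\mu_j^{-1}2^{js}$, and sum.
\end{proof}

\subsubsection{Nonlinear analysis}

\begin{Lemma}\label{nonlinear}
Let $\var\in[0,1]$, let $X$ be one of $B^{s-1}$, $B^s$, $E^{s-1}$, and let $\|m\|_{B^s},\|\tilde m\|_{B^s}\leq M$. Then, with $C_M$ independent of $\var$,
\begin{align}
\|F'(m)h\|_X&\leq C_M\|m\|_{B^s}\|h\|_X,\label{N1}\\
\|F(m)-F(\tilde m)\|_X&\leq C_M\big(\|m\|_{B^s}+\|\tilde m\|_{B^s}\big)\|m-\tilde m\|_X,\label{N2}\\
\|F(m)\|_{E^s}&\leq C_M\|m\|_{B^s}\|m\|_{E^s}.\label{N3}
\end{align}
\end{Lemma}

\begin{proof}
We claim that $\|bh\|_X\lesssim\|b\|_{B^s}\|h\|_X$. For $X=B^{s-1}$ and $X=B^s$ this is the product law \eqref{product}. For $X=E^{s-1}$ we interpolate between these two cases: by \eqref{compare} and \eqref{product},
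\begin{align*}
\|b\,\ddj h\|_{E^{s-1}}&\leq\min\Big\{\|b\,\ddj h\|_{B^{s-1}\cap B^s},\ \frac2\var\|b\,\ddj h\|_{B^{s-1}}\Big\}\\
&\lesssim\|b\|_{B^s}\min\{1+2^j,1/\var\}\,2^{j(s-1)}\|\ddj h\|_{L^2}.
\end{align*}
Summing over $j$ and using \eqref{weights} proves the claim.

Now take $b=F'(m)$, or $b=\int_0^1F'(\tilde m+\theta(m-\tilde m))\,d\theta$. Each is a smooth function of $(m,\tilde m)$ that vanishes at the origin, so the composition law \eqref{composition} gives \eqref{N1} and \eqref{N2}. Finally, $\|F(m)\|_{E^s}\sim\|\nabla F(m)\|_{E^{s-1}}=\|F'(m)\nabla m\|_{E^{s-1}}$, so \eqref{N3} follows from \eqref{N1}.
\end{proof}

\subsection{Proof of global well-posedness}\label{wp}

In this subsection $\var\in[0,1]$. We show that if $\cX_0$ is small, independently of $\var$, then \eqref{L} with $g=F(m)$ has a solution with $m\in\mathcal C_b(\R_+;B^{s-1}\cap B^s)$ and
\begin{equation}\label{bound}
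\cX(m,w)\lesssim\cX_0.
\end{equation}

\emph{Existence.} The set
\[
K:=\{g\in L^1(B^s):\ \|g\|_{L^1(E^s)}\leq\cX_0\}
\]
is closed in the Banach space $L^1(B^s)$, by Fatou's lemma. For $g\in K$, let $(m,w)$ be given by Proposition \ref{linear} and put $\Phi(g):=F(m)$. By \eqref{lin1}, the pair $(m,w)$ satisfies \eqref{bound}, so $\|m\|_{L^\infty(B^s)}\leq1$ for small $\cX_0$. Then \eqref{N3} gives
\[
\|\Phi(g)\|_{L^1(E^s)}\lesssim\|m\|_{L^2(B^s)}\|m\|_{L^2(E^s)}\lesssim\cX_0^2.
\]
If $\tilde g\in K$ corresponds to $\tilde m$, then \eqref{N2} and \eqref{lin2} give
\[
\|\Phi(g)-\Phi(\tilde g)\|_{L^1(B^s)}\lesssim\cX_0\|m-\tilde m\|_{L^2(B^s)}\lesssim\cX_0\|g-\tilde g\|_{L^1(B^s)}.
\]
For small $\cX_0$, the map $\Phi$ is therefore a contraction of $K$, and its fixed point gives the solution.

\emph{Uniqueness.} Let $(m,w)$ and $(\tilde m,\tilde w)$ be solutions with the same data such that $(m,\var w)$ and $(\tilde m,\var\tilde w)$ lie in $L^\infty_T(B^s)$, with norms of any size. By \eqref{lin2} and \eqref{N2}, there is $C_1>0$ such that $\phi:=\|m-\tilde m\|_{B^s}$ satisfies
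\[
\int_0^t\phi^2\leq C_1\Big(\int_0^t\phi\Big)^2,\qquad 0\leq t\leq T.
\]
If $\phi$ vanishes on $(0,t_0)$, the right-hand side is at most $C_1(t-t_0)\int_0^t\phi^2$, so $\phi$ vanishes up to the time $\min\{T,t_0+1/(2C_1)\}$. Starting from $t_0=0$, we get $m=\tilde m$ in finitely many steps. The second equation of \eqref{L} then gives $w=\tilde w$.

\subsection{Estimate of the damped mode}

Let now $\var\in(0,1)$, so that $Z=-\var^2\partial_tw$. By \eqref{bound}, $m$ is bounded and $\nabla m$ and $\partial_tm=-\Div w$ lie in $L^\infty(L^d)$. The chain rule thus applies and gives $\partial_tF(m)=-F'(m)\Div w$. By \eqref{compare} and \eqref{N1},
\begin{equation}\label{dtF}
\var\|\partial_tF(m)\|_{L^1(E^{s-1})}\leq2\|\partial_tF(m)\|_{L^1(B^{s-1})}\lesssim\|m\|_{L^\infty(B^s)}\|w\|_{L^1(B^s)}\lesssim\cX_0.
\end{equation}
Similarly, by \eqref{compare} and \eqref{N2}, the initial value $Z_0=A\nabla m_0+w_0-F(m_0)$ satisfies
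\begin{equation}\label{Z0}
\var\|Z_0\|_{E^{s-1}}\leq\var\|w_0\|_{B^{s-1}\cap B^s}+2\|A\nabla m_0-F(m_0)\|_{B^{s-1}}\lesssim\cX_0.
\end{equation}

By \eqref{dtF}, the differential equation for $\ddj(m,w)$ may be differentiated in time. Hence $\ddj(\partial_tm,\partial_tw)$ solves \eqref{L} with source $\ddj\partial_tF(m)$ and initial value $-\ddj(\Div w_0,\var^{-2}Z_0)$. Lemma \ref{key} gives
\[
\mu_j\|\ddj\partial_tw\|_{L^1(L^2)}\lesssim2^j\|\ddj w_0\|_{L^2}+\mu_j\|\ddj Z_0\|_{L^2}+\mu_j\|\ddj\partial_tF(m)\|_{L^1(L^2)}.
\]
Multiply by $\var(1+\mu_j)\mu_j^{-1}2^{j(s-1)}$ and sum. Using \eqref{ratio}, \eqref{dtF} and \eqref{Z0}, we obtain
\[
\frac1\var\|Z\|_{L^1(E^{s-1})}=\var\|\partial_tw\|_{L^1(E^{s-1})}\lesssim\cX_0.
\]
Writing $w=w_0+\int_0^t\partial_tw\,d\tau$, we deduce $\var\|w\|_{\tL^\infty(E^{s-1})}\lesssim\cX_0$. Then \eqref{compare} and \eqref{bound} give
\[
\var\|w\|_{\tL^\infty(B^{s-1}\cap B^s)}\leq\var\|w\|_{\tL^\infty(E^{s-1})}+\var^2\|w\|_{\tL^\infty(E^s)}\lesssim\cX_0.
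\]
In particular $w\in\mathcal C_b(\R_+;B^{s-1}\cap B^s)$. Altogether,
\begin{equation}\label{weighted}
\cX(m,w)+\var\|w\|_{\tL^\infty(B^{s-1}\cap B^s)}+\frac1\var\|Z\|_{L^1(E^{s-1})}\lesssim\cX_0.
\end{equation}

Finally, $\mu_j\sim2^j$ for $j\leq J_\var$, while $\mu_j\sim1+\mu_j\sim1/\var$ for $j\geq J_\var-1$. The second, third and fourth lines of \eqref{main1} are therefore equivalent to $\|\mu m\|_{L^1(E^s)}$, $\|w\|_{L^1(E^s)}$ and $\var^{-1}\|Z\|_{L^1(E^{s-1})}$, respectively. So \eqref{weighted} implies \eqref{main1}, and Theorem \ref{Thm1} is proved.\qed

\section{Proof of Theorems \ref{Thm2} and \ref{Thm3}}\label{sec4}

\subsection{Global existence for the viscous conservation law}

Theorem \ref{Thm2} is the case $\var=0$ of Subsection \ref{wp}. Indeed, then $\mu_j=2^j$ and $E^s=B^s\cap B^{s+1}$, so \eqref{bound} contains \eqref{main2}. It also shows that $m^*:=u^*-\bar u$ satisfies
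\begin{equation}\label{starL2}
\|m^*\|_{\tL^2(B^s\cap B^{s+1})}\lesssim\cX_0^*.
\end{equation}

\subsection{Convergence rate}

Let $\var\in(0,1)$; the weights $\mu_j$ and the spaces $E^\sigma$ refer to this value of $\var$. By the definition of $Z$, the error $(\delta u,\delta v):=(u-u^*,v-v^*)$ solves
\[
\partial_t\delta u+\Div\delta v=0,\qquad A\nabla\delta u+\delta v=Z+F(m)-F(m^*).
\]
This is \eqref{L} with parameter $0$, so its blocks satisfy \eqref{block} with $0$ in place of $\var$ and $2^j$ in place of $\mu_j$. Multiply that inequality by $(1+\mu_j)2^{j(s-2)}$ and sum. For $T<\infty$ we find
\begin{align*}
D_T&:=\|\delta u\|_{\tL^\infty_T(E^{s-2})}+\|\delta u\|_{\tL^2_T(E^{s-1})}+\|\delta u\|_{L^1_T(E^s)}+\|\delta v\|_{L^1_T(E^{s-1})}\\
&\lesssim\|u_0-u_0^*\|_{E^{s-2}}+\|Z\|_{L^1(E^{s-1})}+\|F(m)-F(m^*)\|_{L^1_T(E^{s-1})}\\
&\lesssim\|u_0-u_0^*\|_{B^{s-2}\cap B^{s-1}}+\var\cX_0+(\cX_0+\cX_0^*)\|\delta u\|_{L^2_T(E^{s-1})},
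\end{align*}
where the last line uses \eqref{N2}, \eqref{weighted} and \eqref{starL2}. The norm $\|\delta u\|_{L^2_T(E^{s-1})}$ is at most $D_T$, and it is finite because $\delta u\in L^\infty(B^{s-1}\cap B^s)$. For small $\eta_0$ and $\eta_1$ the last term can therefore be absorbed. Letting $T\to\infty$,
\begin{equation}\label{D}
D_\infty\lesssim\|u_0-u_0^*\|_{B^{s-2}\cap B^{s-1}}+\var\cX_0.
\end{equation}
Since $\|\cdot\|_{B^\sigma}\leq\|\cdot\|_{E^\sigma}$, this bounds the two $L^1$-in-time norms in \eqref{main3}. For the other two, \eqref{compare} gives
\[
\|\delta u\|_{\tL^\infty(B^{s-2}\cap B^{s-1})}+\|\delta u\|_{\tL^2(B^s)}
\leq D_\infty+\var\big(\|\delta u\|_{\tL^\infty(E^{s-1})}+\|\delta u\|_{\tL^2(E^s)}\big).
\]
Estimating $m$ and $m^*$ separately, by \eqref{bound}, \eqref{main2}, \eqref{starL2} and \eqref{compare}, we see that the bracket is $\lesssim\cX_0+\cX_0^*$. Together with \eqref{D}, this proves \eqref{main3}. The convergence in $L^p(B^s)$ for $1<p<2$ follows by H\"older's inequality in time.\qed

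\section{Appendix}

The following two properties of Besov spaces are classical; see \cite[Chapter 2]{BCD}. We reproduce the standard arguments, the second of which is Meyer's, in the form we need.

\begin{Lemma}
Let $d\geq2$ and $s=d/2$. For $\sigma\in\{s-1,s\}$,
\begin{equation}\label{product}
\|bh\|_{B^\sigma}\lesssim\|b\|_{B^s}\|h\|_{B^\sigma}.
\end{equation}
If $G$ is a smooth function on a finite-dimensional real vector space with $G(0)=0$, and if $\|m\|_{B^s}\leq M$, then
\begin{equation}\label{composition}
\|G(m)\|_{B^s}\leq C_M\|m\|_{B^s}.
\end{equation}
\end{Lemma}

\begin{proof}
By the triangle inequality, it suffices to prove \eqref{product} when $b$ and $h$ have spectrum in $\mathcal A_k$ and $\mathcal A_l$. Let $p=\max\{k,l\}$ and $q=\min\{k,l\}$. We claim that
\[
\|bh\|_{B^\sigma}\lesssim2^{p\sigma+qs}\|b\|_{L^2}\|h\|_{L^2}.
\]
If $p-q\geq3$, then $bh$ has spectrum in an annulus of size $2^p$, and we bound the factor of lower frequency in $L^\infty$ by Bernstein's inequality. If $p-q\leq2$, then $\ddj(bh)=0$ for $j>p+C$. In that case we sum the bounds $\|\ddj(bh)\|_{L^2}\lesssim2^{js}\|bh\|_{L^1}$ over $j\leq p+C$, using $\sigma+s>0$. This proves the claim. Since $\sigma\leq s$, we have $p\sigma+qs\leq l\sigma+ks$, and \eqref{product} follows.

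For \eqref{composition}, let $\dot S_km=\sum_{l<k}\dot\Delta_lm$. As $\sum_l\|\dot\Delta_lm\|_{L^\infty}\lesssim M$, we have $G(m)=\sum_kg_k$ with uniform convergence, where
\[
g_k:=G(\dot S_{k+1}m)-G(\dot S_km)=\Big(\int_0^1G'(\dot S_km+\theta\dot\Delta_km)\,d\theta\Big)\dot\Delta_km.
\]
By the chain rule and Bernstein's inequality, the derivatives of order $r\leq d$ of the integral are bounded by $C_M2^{kr}$. Hence $\|\nabla^rg_k\|_{L^2}\leq C_M2^{kr}\|\dot\Delta_km\|_{L^2}$. Taking $r=0$ and $r=d$ gives
\[
\|\ddj g_k\|_{L^2}\leq C_M\min\{1,2^{(k-j)d}\}\|\dot\Delta_km\|_{L^2}.
\]
Since $0<s<d$, multiplying by $2^{js}$ and summing over $j$ and $k$ yields \eqref{composition}.
\end{proof}

\end{document}
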